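\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem{coralph}[thmalph]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\wY}{\widetilde{Y}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Bounds for geodesic periods in rank one\\ by separation of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the mean square bound of M\"ollers and Su for geodesic periods over rank one locally symmetric spaces. It rests on Bessel's inequality and one ordinary differential equation. No multiplicity one theorem and no model of a representation is used, and non-tempered eigenfunctions are included.
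\end{abstract}

\section*{Introduction}

A Laplace eigenfunction on a locally symmetric space can be restricted to a compact totally geodesic cycle and expanded there in eigenfunctions. The coefficients are the geodesic periods. In rank one, M\"ollers and Su~\cite{MS17} bounded their weighted mean square uniformly in both eigenvalues, by comparing invariant bilinear forms on principal series representations.

In this note we obtain the bound by moving away from the cycle. At distance $r$ each period gets multiplied by the solution of a differential equation in $r$, and the weight in the theorem comes from the amplitude of that solution.

\subsection*{Statement of the results}

Let $\F\in\{\R,\mathbb{C},\mathbb{H},\mathbb{O}\}$, $d=\dim_\R\F$ and $1\le m<n$, with $n=2$ if $\F=\mathbb{O}$. Put
$$ N=nd,\qquad M=md,\qquad k=N-M. $$
The hyperbolic space $H^n_\F$ is scaled to have maximal sectional curvature $-1$. Let $\Gamma$ be a discrete torsion-free group of isometries, $X=\Gamma\backslash H^n_\F$, and $\Gamma_H$ the stabilizer of $H^m_\F$ in $\Gamma$. We assume only that $Y=\Gamma_H\backslash H^m_\F$ is compact.

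Throughout, $f\in L^2(X)$ and $g\in L^2(Y)$ are Laplace eigenfunctions of norm one with eigenvalues $a,b\geq0$, and $\{g_j\}$ is an orthonormal eigenbasis of $L^2(Y)$ with eigenvalues $b_j$. Set
$$ P_Y(f,g)=\int_Y fg\,dy,\qquad \PP_Y(f,g)=(1+|a-b|)^{-\frac{k-2}{4}}e^{\frac\pi2\sqrt{|a-b|}}P_Y(f,g). $$

\begin{thmalph}[{\cite[Theorem A]{MS17}}]\label{thm:A}
There is a constant $C=C_\Gamma$ such that for all $T\ge1$ and all $f$ with $a\le T$,
$$ \sum_{b_j\le T}|\PP_Y(f,g_j)|^2\le C\,(1+a)^{-\frac{N-2}{2}}e^{\pi\sqrt a}\,T^{\frac{N-1}{2}}. $$
\end{thmalph}

In \cite{MS17} the first factor of $\PP_Y$ is printed with $|a-b|$, which has a pole at $a=b$ when $k\ge3$. We read it as $1+|a-b|$, as in the estimate \cite[Corollary 3.3]{MS17} from which it is taken. For $k\le2$ this only strengthens the statement, and for $|a-b|\ge1$ it only affects the constant.

We prove a somewhat sharper inequality. With
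$$ W(a,b)=\Big[\big(1+\sqrt a+\sqrt b\big)\big(1+|\sqrt a-\sqrt b|\big)\Big]^{1-\frac k2}e^{\pi\max(\sqrt b-\sqrt a,\,0)} $$
it reads
\begin{equation}\label{eq:main}
 \sum_{b_j\le T}W(a,b_j)\,|P_Y(f,g_j)|^2\le C\,(1+a)^{-\frac{N-2}{2}}T^{\frac{N-1}{2}},\qquad T\ge\max(1,a).\tag{$*$}
\end{equation}

\begin{coralph}\label{cor:B}
\begin{enumerate}[(1)]
\item If $f$ is fixed, then $|P_Y(f,g)|\le C_{\Gamma,f}\,(1+b)^{\frac{2N-M-3}{4}}e^{-\frac\pi2\sqrt b}$ for all $g$.
\item If $g$ is fixed, then $|P_Y(f,g)|\le C_{\Gamma,g}\,(1+a)^{\frac{N-M-1}{4}}$ for all $f$.
\end{enumerate}
\end{coralph}

\subsection*{Relation to previous work}

\begin{itemize}
\item M\"ollers--Su~\cite{MS17} combine the multiplicity one theorem of \cite{MOO16}, the evaluation of a model integral through a chain of hypergeometric identities, and a test function lemma adapted from another paper. We use none of these results. Their argument is written for tempered parameters, and \cite[Proposition 4.2]{MS17} leads to the power $T^{(N+d-2)/2}$, which equals the stated $T^{(N-1)/2}$ only for $\F=\R$. The proof below gives the stated power for every $\F$ and all eigenvalues.
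\item Reznikov~\cite{Rez04} treated closed geodesics on surfaces, and M\"ollers--{\O}rsted~\cite{MO13} treated real hyperbolic manifolds with $f$ fixed. Both use model functionals.
\item Bernstein--Reznikov~\cite{BR04} introduced the idea of averaging Bessel's inequality over a neighborhood of the identity and testing it on concentrated vectors. We keep this idea; Proposition~\ref{prop:Bessel} is a geometric form of it.
\item Separation of variables around a cycle is classical. The functions in Lemma~\ref{lem:sep} are known as Shintani functions. Tsuzuki expressed them by hypergeometric series for $\mathrm U(n,1)$ in \cite{Tsu01}, and studied square means of periods in \cite{Tsu08}. Reading off coefficients of frequency $S$ at distance $\log S$ is the analogue of Hecke's argument for cusp forms. For finer bounds on single coefficients on surfaces, see \cite{BBKT14,RS19}.
\end{itemize}

\subsection*{Method of proof}

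The coefficient of $f$ against $g$ on the tube of radius $r$ around $Y$ is $P_Y(f,g)\Phi_{a,b}(r)$, where $\Phi_{a,b}$ solves a hypergeometric equation. The weight $W(a,b)$ comes from Gauss's connection coefficient for this equation. We apply Bessel's inequality at the distance $e^r\approx\sqrt{T/(1+a)}$, where all $\Phi_{a,b}$ with $b\le T$ have reached their full amplitude. For $\F=\R$ it suffices to evaluate $f$ at points. For the other fields we first average $f$ over a piece of a $(d-1)$-dimensional horosphere, which gains the factor $e^{-(d-1)r}$ required for the exponent $N-1$. The only input from representation theory is Kostant's spectral gap, and it matters only for small $a$ and $\F=\mathbb H,\mathbb O$.

\subsection*{Structure of the paper}

Section~\ref{sec:tubes} separates variables and proves the basic inequality. Section~\ref{sec:radial} estimates the radial functions. In Section~\ref{sec:estimate} we choose the test measures and finish the proof. Three textbook formulas are recalled in the Appendix. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $d,m,n$ and $\Gamma$.

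\section{Geodesic periods on tubes around the cycle}\label{sec:tubes}

\subsection{The ball model}

We realize $H^n_\F$ as the unit ball $\B\subseteq\F^n$ in the projective model (see \cite[\S19]{Mos73}). The unit speed geodesics through $0$ are $t\mapsto\tanh(t)\,\omega$ with $|\omega|=1$, and the isometry group $G$ acts smoothly on the closed ball. Let $\wY=\B\cap\F^m$, let $H$ be its stabilizer in $G$, and let $p:\F^n\to\F^m$ be the coordinate projection. The invariant measures on $\Gamma\backslash G$ and $\Gamma_H\backslash H$ are those lying over the Riemannian measures of $X$ and $Y$. We lift $f$ and $g$ to $\B$ and $\wY$, and we fix the normal geodesic $x_t=\tanh(t)\,e_n$.

The stabilizer of $0$ in $H$ is transitive on pairs consisting of a unit tangent vector and a unit normal vector of $\wY$. Indeed it contains $\mathrm U(m;\F)\times\mathrm U(n-m;\F)$, or $\mathrm{Spin}(8)$ acting on $S^7\times S^7$ if $\F=\mathbb O$. Such a pair spans a totally geodesic Klein disc of curvature $-1$. Hence $p(x)$ is the point of $\wY$ nearest to $x$, and by the hyperbolic Pythagorean theorem $r(x)=\dist(x,\wY)$ satisfies
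\begin{equation}\label{eq:r}
 \cosh^2r(x)=\frac{1-|p(x)|^2}{1-|x|^2}.
\end{equation}

Along a normal geodesic, the Jacobi fields of the normal exponential map grow like $\cosh r$ in the $M$ directions of $\wY$, like $\sinh r\cosh r$ in the $d-1$ directions of curvature $-4$, and like $\sinh r$ in the remaining $k-d$ directions. So the volume density is
$$ A(r)=\sinh^{k-1}r\,\cosh^{M+d-1}r, $$
and on functions of $r(x)$ and $p(x)$ the non-negative Laplacian is
\begin{equation}\label{eq:Lap}
 \Delta=-A^{-1}\partial_rA\,\partial_r+\cosh^{-2}r\;\Delta_Y.
\end{equation}
Put $\rho=\frac12(N+d-2)$ and $\rho_H=\frac12(M+d-2)$. Then $A(r)\asymp e^{2\rho r}$ for $r\ge1$.

\subsection{Separation of variables}

Let $\Phi=\Phi_{a,b}$ be the unique smooth even solution of
\begin{equation}\label{eq:ODE}
 (A\Phi')'=\big(b\cosh^{-2}r-a\big)A\Phi,\qquad\Phi(0)=1.
\end{equation}
Let $\phi_a(t)$ and $\psi_b(t)$ be the radial eigenfunctions on $\B$ and $\wY$ with eigenvalues $a$ and $b$ and value $1$ at $t=0$. Thus $\phi_a$ is the case $(k,M,b)=(N,0,0)$ of \eqref{eq:ODE}. The radial equations show that $a\phi_a^2+\phi_a'^2$ and $b\psi_b^2+\psi_b'^2$ are non-increasing for $t\geq0$, so
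\begin{equation}\label{eq:psi}
 |\phi_a|\le1,\qquad|\psi_b|\le1,\qquad|\psi_b(t)-1|\le\sqrt b\,t.
\end{equation}
The mean of $f$ over the sphere of radius $t$ about $x$ is $\phi_a(t)f(x)$, and likewise for $g$ and $\psi_b$. It follows that
\begin{equation}\label{eq:coeff}
 \int_{\Gamma\backslash G}f(vx)\overline{f(vy)}\,dv=\phi_a(\dist(x,y)),\qquad x,y\in\B,
\end{equation}
since the left side does not change when $y$ is rotated about $x$.

\begin{lem}\label{lem:sep}
For $x\in\B$ and $y\in\wY$,
$$ \int_{\Gamma_H\backslash H}f(hx)g(hy)\,dh=P_Y(f,g)\,\Phi_{a,b}(r(x))\,\psi_b\big(\dist(p(x),y)\big). $$
\end{lem}

\begin{proof}
Let $I(r)$ be the integral for $(x,y)=(x_r,0)$. It is smooth and even in $r$, and $I(0)=P_Y(f,g)$. For $\chi\in C_c^\infty(0,\infty)$ the function $F_\chi(x)=\chi(r(x))g(p(x))$ has compact support in $\Gamma_H\backslash\B$. As $H$ is transitive on each tube $\{r=\mathrm{const}\}$,
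$$ \int_{\Gamma_H\backslash\B}fF_\chi\,dx=\vol(S^{k-1})\int_0^\infty I\chi A\,dr. $$
Green's formula gives $\int f\,(\Delta-a)F_\chi\,dx=0$ for all $\chi$. By \eqref{eq:Lap} this says that $I$ solves the differential equation \eqref{eq:ODE}. Hence $I=P_Y(f,g)\Phi_{a,b}$.

In general, both sides are invariant under the diagonal action of $H$, so we may take $x=x_r$. The stabilizer of $x_r$ in $H$ is transitive on the spheres about $0$ in $\wY$. We may therefore average $y$ over its sphere, which produces the factor $\psi_b$.
\end{proof}

\subsection{The basic inequality}

From now on write $P_j=P_Y(f,g_j)$ and $\Phi_j=\Phi_{a,b_j}$.

\begin{prop}\label{prop:Bessel}
Let $U\subseteq G$ be compact. For a compactly supported finite real measure $\mu$ on $\B$ and a point $x_*\in\B$ put
$$ J_j(u)=\int\Phi_j(r(ux))\,\psi_{b_j}\big(\dist(p(ux),p(ux_*))\big)\,d\mu(x),\qquad Q(\mu)=\iint\phi_a(\dist(x,y))\,d\mu(x)\,d\mu(y). $$
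Then
$$ \sum_j|P_j|^2\int_UJ_j(u)^2\,du\le C_{\Gamma,U}\,Q(\mu). $$
\end{prop}

\begin{proof}
By \eqref{eq:coeff}, the function $F(v)=\int f(vx)\,d\mu(x)$ has squared norm $Q(\mu)$ in $L^2(\Gamma\backslash G)$. For fixed $u$ the functions $h\mapsto g_j(h\,p(ux_*))$ are orthonormal on $\Gamma_H\backslash H$. By Lemma~\ref{lem:sep} their integrals against $F(hu)$ are $P_jJ_j(u)$. Bessel's inequality gives
$$ \sum_j|P_j|^2J_j(u)^2\le\int_{\Gamma_H\backslash H}|F(hu)|^2\,dh. $$
Choose a compact set $\Omega$ with $H=\Gamma_H\Omega$. The integral of the right side over $U$ is at most $\vol(Y)\int_{\Omega U}|F|^2$, and the compact set $\Omega U$ maps to $\Gamma\backslash G$ with bounded multiplicity.
\end{proof}

\section{Size of the radial functions}\label{sec:radial}

Write $a=\rho^2-\lambda^2$ with $\Re\lambda\ge0$, and $b=\rho_H^2-\nu^2$. In the variable $\tanh^2r$, equation \eqref{eq:ODE} has the regular singular points $0,1,\infty$, with exponents $\{0,1-\frac k2\}$, $\{\frac{\rho\pm\lambda}2\}$ and $\{\frac{-\rho_H\pm\nu}2\}$. Therefore
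\begin{equation}\label{eq:hyp}
 \Phi_{a,b}(r)=\cosh^{\lambda-\rho}r\;\,{}_2F_1\big(\tfrac k4-\tfrac{\lambda+\nu}2,\tfrac k4-\tfrac{\lambda-\nu}2;\tfrac k2;\tanh^2r\big).
\end{equation}
We split the range of $a$ at $a_0=\rho^2+1$.

\subsection{Large eigenvalues}

\begin{lem}\label{lem:amp}
There is a constant $L\ge1$ such that for $a\ge a_0$, $b\ge0$ and $\sinh r\ge L(1+\sqrt b)/\sqrt a$,
$$ A(r)\big(\Phi(r)^2+a^{-1}\Phi'(r)^2\big)\asymp\int_r^{r+1}A\Phi^2\asymp a^{-1/2}\,W(a,b). $$
\end{lem}

\begin{proof}
Here $\lambda=i\sigma$ with $\sigma\ge1$ and $\sigma\asymp\sqrt a$. The function $w=A^{1/2}\Phi$ satisfies
$$ w''+(\sigma^2-V)w=0,\qquad V=\frac{(k-1)(k-3)}{4\sinh^2r}+\frac{b-\rho_H^2+\frac14}{\cosh^2r}. $$
If $L$ is large, then $|V(r)|\le\int_r^\infty|V'|\le\sigma^2/2$ in the stated range. The energy $E=w'^2+(\sigma^2-V)w^2$ obeys $|E'|=|V'|w^2\le2\sigma^{-2}|V'|E$, so $E(r)\asymp E(\infty)$.

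By \eqref{eq:hyp} and \eqref{eq:Gauss}, the difference $w-2\Re(\mathbf c\cosh^{i\sigma}r)$ and its derivative tend to $0$ as $r\to\infty$, where
$$ \mathbf c=\frac{\Gamma(\frac k2)\Gamma(i\sigma)}{\Gamma(\frac k4+\frac{i\sigma+\nu}2)\Gamma(\frac k4+\frac{i\sigma-\nu}2)}. $$
Thus $E(\infty)=4\sigma^2|\mathbf c|^2$. We have $\sigma=\sqrt a+O(1)$ and $|\Im\nu|=\sqrt b+O(1)$, so Stirling's formula \eqref{eq:Stirling} gives $|\mathbf c|^2\asymp a^{-1/2}W(a,b)$. This includes real $\nu$, which is bounded and whose contributions to the two factors of the denominator cancel.

It remains to compare $E/a$ with the two quantities in the lemma. Since $A'/A\lesssim\coth r\lesssim\sqrt a$, we have $E\asymp A(a\Phi^2+\Phi'^2)$. In $L^2(r,r+1)$ the interpolation inequality $\|w'\|\lesssim\sigma\|w\|+\sigma^{-1}\|w''\|$ and the equation give $\|w'\|\lesssim\sigma\|w\|$. Hence $\int_r^{r+1}E\asymp a\|w\|^2$.
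\end{proof}

The proof also applies to $(k,M,b)=(N,0,0)$, where $a^{-1/2}W\asymp a^{-(N-1)/2}$. Together with $|\phi_a|\le1$ it gives
\begin{equation}\label{eq:decay}
 |\phi_a(t)|\lesssim(1+\sqrt a\sinh t)^{-\frac{N-1}2},\qquad a\ge a_0.
\end{equation}

\subsection{Small eigenvalues}

For $a\le a_0$ we compare with $a=a_0$.

\begin{lem}\label{lem:growth}
There is a constant $L_1$ with the following property. Let $a\le a_0$, $R\ge2$, $S=L_1e^R$ and $S^2/4\le b\le S^2$. Then $\Phi=\Phi_{a,b}$ is positive and increasing on $[0,R+4]$, and
$$ \tfrac12\Phi(R+2)-\Phi(R+1)\gtrsim S^{-\rho}\,W(a,b)^{1/2}. $$
\end{lem}

\begin{proof}
Let $c=\inf_{r\ge1}A(r)/A(r+1)\in(0,1)$. Choose $L_1$ so that $L_1^2/(4e^8)-a_0\ge8/c$. Then $q=b\cosh^{-2}r-a\ge8/c$ on $[0,R+4]$. Iterating the equation
$$ \Phi(r)=1+\int_0^rA(s)^{-1}\int_0^sqA\Phi\,dt\,ds $$
shows that $\Phi$ and $\Phi'$ increase with $q$. So $\Phi\ge\Phi_{a_0,b}\ge1$ and $\Phi'\ge\Phi_{a_0,b}'\ge0$ on this interval. Integrating \eqref{eq:ODE} twice from $R+1$ gives $\Phi(R+2)\ge c\,\Phi'(R+1)+4\Phi(R+1)$, whence
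$$ \tfrac12\Phi(R+2)-\Phi(R+1)\ge\tfrac c2\big(\Phi_{a_0,b}+\Phi_{a_0,b}'\big)(R+1). $$
For a suitable constant $C\geq1$, Lemma~\ref{lem:amp} shows that $|\Phi_{a_0,b}|+|\Phi'_{a_0,b}|\asymp S^{-\rho}W(a_0,b)^{1/2}$ at $R+C$. On $[R+1,R+C]$ the coefficients $A'/A$ and $b\cosh^{-2}r$ are bounded, so by Gronwall's inequality the same holds at $R+1$. Finally $W(a_0,b)\asymp W(a,b)$.
\end{proof}

We use the following theorem of Kostant~\cite{Kos69}: if $d\ge2$, $a>0$ and $\phi_a(\dist(x,y))$ is a positive definite kernel on $\B$, then
\begin{equation}\label{eq:Kostant}
 \kappa:=\rho-\Re\lambda\ge d-2.
\end{equation}
By \eqref{eq:coeff} it applies to every non-zero eigenvalue of $X$.

\begin{lem}\label{lem:lead}
Let $d\ge2$ and let $a\in(0,a_0]$ be an eigenvalue of $X$. There is a number $\eta=O(1)$ such that $\phi_a(t)=\eta\cosh^{-\kappa}t+O(\cosh^{3/4-d}t)$ for $t\geq0$.
\end{lem}

\begin{proof}
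By \eqref{eq:hyp} and \eqref{eq:Taylor} we have $\phi_a(t)=\cosh^{\lambda-\rho}t\,\sum_{l\ge0}c_l\tanh^{2l}t$ with $|c_l|\lesssim(1+l)^{-1-\Re\lambda}$. If $\Re\lambda<\frac23$, the sum is $O(1+t)$, and $\kappa>d-\frac23$ because $\rho\ge d$. Then $\eta=0$ will do. If $\lambda\ge\frac23$, the sum differs from $\eta=\sum c_l$ by
$$ O\Big(\sum_{l\ge1}l^{-5/3}\min(1,l\cosh^{-2}t)\Big)=O(\cosh^{-4/3}t), $$
and $\kappa+\frac43\ge d-\frac23$ by \eqref{eq:Kostant}.
\end{proof}

\section{Estimating the periods}\label{sec:estimate}

\subsection{Construction of test measures}

The $\F$-line $\B\cap\F e_n$ is a totally geodesic real hyperbolic $d$-space of curvature $-4$. View it as an upper half-space in which $x_t$ lies at height $e^{-2t}$ above the origin. The horizontal translations by $2z$, $z\in\R^{d-1}$, are induced by a subgroup $\{n_z\}\simeq\R^{d-1}$ of $G$, the root group of the long root. (For $\F=\R$ this subgroup is trivial.) The distance formula of the half-space gives
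\begin{equation}\label{eq:dist}
 \cosh^2\dist(n_{z_1}x_s,n_{z_2}x_t)=\cosh^2(t-s)+e^{2(s+t)}|z_1-z_2|^2.
\end{equation}

Given $\delta>0$, let $\mu_t$ be the image under $z\mapsto n_zx_t$ of the uniform probability measure on $\{|z|\le\delta\}$. For $\F=\R$ it is the point mass at $x_t$. To bound $Q$ we use that, for $\KK\in L^1(\R^{d-1})$ and $\tau>0$,
\begin{equation}\label{eq:avg}
 \operatorname*{mean}_{|z_1|,|z_2|\le\delta}\big|\KK(\tau(z_1-z_2))\big|\lesssim(\tau\delta)^{1-d}\,\|\KK\|_{L^1}.
\end{equation}

Next we check that $r$ and $p$ are almost constant on small translates of $\supp\mu_t$. By \eqref{eq:r},
$$ \frac{\cosh^2r(vx_t)}{\cosh^2t}=\big(1-|p(vx_t)|^2\big)\,\frac{1-|x_t|^2}{1-|vx_t|^2},\qquad v\in G. $$
Since $G$ acts smoothly on the closed ball, this quotient and $p(vx_t)$ extend to smooth functions of $(v,\tanh t)\in G\times[0,1]$. At $v=1$ they equal $1$ and $0$. Hence there are a compact neighborhood $U$ of $1\in G$ and $\delta_0>0$, now fixed, such that for $u\in U$, $|z|\le\delta_0$ and $2\le s\le t$,
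\begin{equation}\label{eq:Lip}
\begin{gathered}
 |r(un_zx_t)-t|\le1,\qquad|r(un_zx_t)-r(ux_t)|\lesssim|z|,\\
 \dist\big(p(un_zx_t),p(ux_s)\big)\lesssim|z|+e^{-2s}.
\end{gathered}
\end{equation}
Below, $\varepsilon\le\delta_0$ denotes a sufficiently small positive constant.

\subsection{Proof of \eqref{eq:main} for $a\ge a_0$}

Put $e^R=100L\sqrt{T/a}$ and $\delta=\varepsilon/\sqrt T$. Let $b_j\le T$ and $B_j=a^{-1/4}W(a,b_j)^{1/2}e^{-\rho R}$. By Lemma~\ref{lem:amp},
$$ |\Phi_j|+a^{-1/2}|\Phi_j'|\lesssim B_j\quad\text{on }[R-1,R+4],\qquad\int_{R+1}^{R+2}\Phi_j^2\gtrsim B_j^2. $$
For $t\in[R,R+3]$, let $J_{j,t}$ be the function of Proposition~\ref{prop:Bessel} for $\mu=\mu_t$ and $x_*=x_t$. The last bound in \eqref{eq:Lip} holds without the term $e^{-2s}$ when $s=t$, because that term only accounts for $\tanh t-\tanh s$. As $a,b_j\le T$, the estimates \eqref{eq:psi} and \eqref{eq:Lip} give
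$$ J_{j,t}(u)=\Phi_j(r(ux_t))+O(\varepsilon B_j),\qquad u\in U. $$
The map $t\mapsto r(ux_t)$ is $1$-Lipschitz, and the image of $[R,R+3]$ contains $[R+1,R+2]$. So $\int_R^{R+3}\Phi_j(r(ux_t))^2\,dt\ge\int_{R+1}^{R+2}\Phi_j^2$. For small $\varepsilon$ we conclude that
$$ \int_R^{R+3}J_{j,t}(u)^2\,dt\gtrsim B_j^2,\qquad u\in U. $$

Since $N\ge2d$, the function $(1+|\zeta|)^{-(N-1)/2}$ is integrable on $\R^{d-1}$. So \eqref{eq:decay}, \eqref{eq:dist} and \eqref{eq:avg} give
$$ Q(\mu_t)\lesssim(\sqrt a\,e^{2t}\delta)^{1-d}\asymp e^{(1-d)R}. $$
Integrating Proposition~\ref{prop:Bessel} over $t\in[R,R+3]$, and using $2\rho+1-d=N-1$, we obtain
$$ \sum_{b_j\le T}W(a,b_j)|P_j|^2\lesssim\sqrt a\,e^{(N-1)R}\asymp a^{-\frac{N-2}2}T^{\frac{N-1}2}. $$

\subsection{Proof of \eqref{eq:main} for $a\le a_0$}

Interior elliptic estimates give $\|f|_Y\|_{L^2(Y)}\lesssim1$, which settles the terms with bounded $b_j$. If $a=0$, then $f$ is constant and there are no other terms. So let $a>0$. By dyadic summation it suffices to show, for $S$ larger than a constant, that
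\begin{equation}\label{eq:dyadic}
 \sum_{S^2/4<b_j\le S^2}W(a,b_j)|P_j|^2\lesssim S^{N-1}.
\end{equation}
Put $e^R=S/L_1$ and $\delta=\varepsilon/S$. We apply Proposition~\ref{prop:Bessel} with
$$ \mu=\mu_{R+3}-\theta\mu_R,\qquad\theta=e^{-3(\rho-\Re\lambda)}\in(0,1],\qquad x_*=x_R. $$
The subtraction is there to cancel the leading term of $\phi_a$.

By \eqref{eq:psi} and \eqref{eq:Lip}, the factor $\psi_{b_j}$ in $J_j(u)$ equals $1+O(\varepsilon+S^{-1})$ on $\supp\mu$, so it lies in $[\frac12,1]$. Also $r(ux)\in[R+2,R+4]$ on $\supp\mu_{R+3}$, and $r(ux)\le R+1$ on $\supp\mu_R$. For the indices in \eqref{eq:dyadic}, Lemma~\ref{lem:growth} now yields
$$ J_j(u)\ge\tfrac12\Phi_j(R+2)-\Phi_j(R+1)\gtrsim S^{-\rho}W(a,b_j)^{1/2},\qquad u\in U. $$

Thus \eqref{eq:dyadic} follows once we know that $Q(\mu)\lesssim S^{1-d}$. For $d=1$ this is clear from $|\phi_a|\le1$. Let $d\ge2$. By \eqref{eq:dist}, $Q(\mu)$ is the mean of $\KK(e^{2R}(z_1-z_2))$, where
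$$ \KK(\zeta)=\phi_a(t_2)-2\theta\phi_a(t_1)+\theta^2\phi_a(t_0),\qquad\cosh^2t_i=e^{6i}|\zeta|^2+O(1)\quad(i=0,1,2). $$
For $|\zeta|\ge1$ we have $\cosh^{-\kappa}t_i=\theta^i|\zeta|^{-\kappa}+O(|\zeta|^{-\kappa-2})$. The leading terms from Lemma~\ref{lem:lead} therefore cancel in $\KK$. Since $\kappa+2\ge d$, we get $|\KK(\zeta)|\lesssim(1+|\zeta|)^{3/4-d}$, which is integrable on $\R^{d-1}$. By \eqref{eq:avg}, $Q(\mu)\lesssim(e^{2R}\delta)^{1-d}\asymp S^{1-d}$. This completes the proof of \eqref{eq:main}.

\subsection{Proof of the main results}

Theorem~\ref{thm:A} follows from \eqref{eq:main} and the inequality
$$ (1+|a-b|)^{1-\frac k2}e^{\pi(\sqrt{|a-b|}-\sqrt a)}\lesssim W(a,b). $$
To verify it, suppose first that $|\sqrt a-\sqrt b|\ge1$. Then the bracket in $W$ is comparable to $1+|a-b|$, and $\sqrt{|a-b|}\le\max(\sqrt a,\sqrt b)$. Otherwise $|a-b|\le2\sqrt a+1$, so the left side is $O(e^{-\sqrt a})$, while $W(a,b)\asymp(1+\sqrt a)^{1-k/2}$.

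For Corollary~\ref{cor:B}, include $g$ in the basis, take $T=1+a+b$ and keep one term of \eqref{eq:main}. For fixed $a$ the weight $W(a,b)$ is comparable to $(1+b)^{1-k/2}e^{\pi\sqrt b}$, and for fixed $b$ it is comparable to $(1+a)^{1-k/2}$. This gives (1) and (2).\qed

\appendix
\section{Hypergeometric and Gamma function formulas}

All three formulas are standard; see \cite[Chapters 1 and 2]{AAR99}. Fix $\gamma>0$ and put $s=\gamma-\alpha-\beta$. For $s\notin\mathbb Z$ and $0<x<1$, Gauss's connection formula is
\begin{multline}\label{eq:Gauss}
 {}_2F_1(\alpha,\beta;\gamma;x)=\frac{\Gamma(\gamma)\Gamma(s)}{\Gamma(\gamma-\alpha)\Gamma(\gamma-\beta)}\,{}_2F_1(\alpha,\beta;1-s;1-x)\\
 +\frac{\Gamma(\gamma)\Gamma(-s)}{\Gamma(\alpha)\Gamma(\beta)}\,(1-x)^s\,{}_2F_1(\gamma-\alpha,\gamma-\beta;1+s;1-x).
\end{multline}
Uniformly for bounded $\alpha,\beta\in\mathbb C$, the Taylor coefficients of ${}_2F_1$ satisfy
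\begin{equation}\label{eq:Taylor}
 \Big|\frac{(\alpha)_l(\beta)_l}{(\gamma)_l\,l!}\Big|\lesssim(1+l)^{-1-\Re s}.
\end{equation}
If $x$ is bounded and $x+iy$ stays at a fixed positive distance from the poles, Stirling's formula gives
\begin{equation}\label{eq:Stirling}
 |\Gamma(x+iy)|\asymp(1+|y|)^{x-\frac12}e^{-\frac\pi2|y|}.
\end{equation}

\end{document}
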